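\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Om}{\Omega}
\newcommand{\On}{\Omega^{(n)}}
\newcommand{\lb}{\lambda}
\newcommand{\vps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}{Definition}

\begin{document}
\title{On the sharp range of localisation for Dirichlet eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let a horn-shaped set of finite measure be stretched along its axis by a factor $n$. We show that (i) its first $K_n$ Dirichlet eigenfunctions all localise if and only if $K_n=o(n)$ and the first eigenvalue of the cross-sections is minimal only on a null set, and (ii) most eigenfunctions with index of order $n$ are delocalised. The conditions in (i) are sufficient for every open set of finite measure. We also obtain sharp rates, characterise the sequences of domains for which localisation is stable under perforation, and weaken the geometric condition of van den Berg and Bucur for localisation under Hardy's inequality.
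\end{abstract}
\begin{center}\textbf{Keywords}: Dirichlet eigenfunction, localisation, horn-shaped set, Hardy inequality.\end{center}

\section{Introduction}

This paper is concerned with necessary and sufficient conditions for Dirichlet eigenfunctions to concentrate on a small part of their domain. Let $\Om\subset\R^m$, $m\ge2$, be open with $0<|\Om|<\infty$, where $|\cdot|$ is Lebesgue measure in the appropriate dimension. Let $\lb_1(\Om)\le\lb_2(\Om)\le\dots$ be the Dirichlet eigenvalues, and let $(u_{k,\Om})$ be any corresponding real orthonormal basis. For connected $\Om$ we take $u_\Om=u_{1,\Om}>0$. Functions on $\Om$ are extended by zero, and normalised means normalised in $L^2$. The participation ratio of $w\in L^2(\Om)\setminus\{0\}$ is
\[
P(w)=\frac{\|w\|_1^2}{|\Om|\,\|w\|_2^2}\in(0,1].
\]

\begin{definition}
Let $w_n\in L^2(\Om_n)$ be normalised. The sequence $(w_n)$ \emph{localises} if $\int_{A_n}w_n^2\to1$ for some measurable sets $A_n\subset\Om_n$ with $|A_n|/|\Om_n|\to0$. It is \emph{delocalised} if $\int_{A_n}w_n^2\to0$ for all such sets.
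\end{definition}

In the notation of \cite{BB} these properties give $\kappa=1$ and $\kappa=0$ respectively. By \cite[Lemma 3]{BDDG}, $(w_n)$ localises if and only if $P(w_n)\to0$.

Write points of $\R^m$ as $(x,y)\in\R\times\R^{m-1}$, and put
\[
\Om(x)=\{y:(x,y)\in\Om\},\qquad \Om'=\bigcup_x\Om(x),\qquad \On=\{(nx,y):(x,y)\in\Om\}.
\]
Let $\mu(x)$ be the bottom of the Dirichlet spectrum of $\Om(x)$, with $\mu(x)=\infty$ if $\Om(x)=\emptyset$, and let
\[
\mu_*=\inf\mu,\qquad M=\{x\in\R:\mu(x)=\mu_*\}.
\]
We abbreviate $\lb_{k,n}=\lb_k(\On)$ and $u_{k,n}=u_{k,\On}$. A connected open set is \emph{horn-shaped} if $\Om(x)\subset\Om(x')$ whenever $0<x'<x$ or $x<x'<0$.

Van den Berg and Bucur \cite[Theorem 5]{BB} considered horn-shaped sets with $\Om(x)=f(x)\Om'$, where $\Om'$ is bounded, convex and contains the origin, $f$ has bounded support, and $f(x)<f(0+)=1$ for $x\neq0$. For these sets $M\subset\{0\}$. They proved that $(u_{1,n})$ localises, and that $(u_{2,n})$ does so if $m=2$ and $f$ is even and concave. In \cite[Theorem 3]{BB} they proved localisation under a uniform Hardy inequality, provided that on most of the set the distance to the boundary is negligible compared with the inradius. Earlier upper bounds for $P(u_\Om)$ on horn-shaped sets, with logarithmic factors, are in \cite{BDDG}. The first eigenfunction of a long convex set was studied in \cite{J,GJ} for $m=2$, and in \cite{Beck} for all $m$. For fixed $k$, the asymptotics of $u_{k,n}$ on planar strips with a power-type maximum of the width were found in \cite{FS}.

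Our main result is Theorem \ref{horn} in Section \ref{s5}. For every horn-shaped set of finite measure it asserts that
\[
\lim_{n\to\infty}\max_{k\le K_n}P(u_{k,n})=0\quad\Longleftrightarrow\quad |M|=0\ \text{ and }\ K_n=o(n),
\]
and that most eigenfunctions with index of order $n$ are delocalised. No regularity, convexity or symmetry is assumed. In Section \ref{s2} we replace the vanishing ratio in \cite[Theorem 3]{BB} by a positive threshold, which is optimal for planar sets with simply connected components. In Section \ref{s3} we characterise, for arbitrary sequences of domains, localisation which is stable under perforation. In Section \ref{s4} we prove the implication $\Leftarrow$ for all open sets of finite measure, and show that $|M|=0$ is equivalent to stable localisation. Section \ref{s6} contains two-sided bounds for participation ratios.

We write $a\asymp b$ if $a/b$ is bounded above and below by positive constants. The Dirichlet heat kernel $p_\Om(z,z';t)=\sum_ke^{-t\lb_k(\Om)}u_{k,\Om}(z)u_{k,\Om}(z')$ is non-negative and increases with $\Om$. Comparison with $\R^m$ at $t=1/\Lambda$ gives, in any dimension,
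\begin{equation}\label{weyl}
\sum_{\lb_k(\Om)\le\Lambda}u_{k,\Om}(z)^2\le e\Big(\frac{\Lambda}{4\pi}\Big)^{m/2}.
\end{equation}

\section{Localisation under Hardy's inequality with a positive threshold}\label{s2}

Let $d_\Om=\dist(\cdot,\R^m\setminus\Om)$, let $\rho(\Om)=\sup d_\Om$, and let $B_1$ be the unit ball. Our hypothesis in this section is that, for some $b>0$,
\begin{equation}\label{H}
\lb_1(\Om\cap B)\ge b\Big(\sup_{\Om\cap B}d_\Om\Big)^{-2}\quad\text{for every ball $B$ which meets $\Om$.}
\end{equation}
The Hardy inequality $\int w^2d_\Om^{-2}\le\mathfrak c\int|\nabla w|^2$, $w\in C_c^\infty(\Om)$, implies \eqref{H} with $b=1/\mathfrak c$. If $\Om$ is planar with simply connected components, then so is $\Om\cap B$. In that case \eqref{H} holds with the Makai--Hayman constant
\[
b_*=\inf\{\lb_1(\omega)\rho(\omega)^2:\omega\subset\R^2\text{ a bounded simply connected domain}\}.
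\]

\begin{theorem}\label{hardy}
\begin{enumerate}
\item[\textup{(i)}] Let $\Om$ have finite measure and satisfy \eqref{H}, and let $0<\theta<1$. If $u$ is a normalised eigenfunction with eigenvalue $\lb$, and if $\eta>0$ satisfies $\lb\eta^2\le\theta b$, then
\[
\|u\|_1^2\le C(m,b,\theta)\,|\{d_\Om>\eta\}|.
\]
\item[\textup{(ii)}] Let the sets $\Om_n$ have finite measure and satisfy \eqref{H} with the same $b$. If there are $A_n\subset\Om_n$ with $|A_n|/|\Om_n|\to1$ and
\begin{equation}\label{thr}
\limsup_{n\to\infty}\frac{\sup_{A_n}d_{\Om_n}}{\rho(\Om_n)}<\Big(\frac b{\lb_k(B_1)}\Big)^{1/2},
\end{equation}
then $(u_{k,\Om_n})$ localises.
\item[\textup{(iii)}] For planar open sets with simply connected components, and for each $k$, the threshold $(b_*/\lb_k(B_1))^{1/2}$ cannot be increased.
\end{enumerate}
\end{theorem}

In \cite[Theorem 3]{BB} the left-hand side of \eqref{thr} is required to vanish. Since $b_*>0.619$ by \cite{BC}, the value $0.32$ suffices for $k=1$ in the simply connected planar case. The proof combines Lieb's averaging over balls \cite{L1} with Agmon's weights \cite{A}. Exponential decay was used to obtain $L^1$ bounds in terms of spectral data in \cite{BHV}.

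\begin{proof}
(i) By scaling, $\eta=1$. Choose $r,\sigma,R>0$, depending on $m,b,\theta$ only, such that
\[
b(1+r)^{-2}-\lb_1(B_1)R^{-2}\ge\theta b+4\sigma^2,
\]
and let $G=\{d_\Om\ge1+r\}$. Let $\chi_p$ be the normalised first eigenfunction of the ball $B(p;R)$. For $w\in H_0^1(\Om)$,
\[
\int_{\R^m}\|\nabla(\chi_pw)\|_2^2\,dp=\|\nabla w\|_2^2+\lb_1(B_1)R^{-2}\|w\|_2^2.
\]
Suppose that $w=0$ on $\{\dist(\cdot,G)\le2R\}$. Then $\chi_pw\ne0$ implies $B(p;R)\cap G=\emptyset$, and \eqref{H} gives
\begin{equation}\label{coer}
\|\nabla w\|_2^2\ge(\lb+4\sigma^2)\|w\|_2^2.
\end{equation}
In particular $G\neq\emptyset$, as otherwise we could take $w=u$.

Let $g=\min\{j,(\dist(\cdot,G)-2R)_+\}$ with $j\in\N$, and let $F=e^{\sigma g}-1$. By \eqref{coer} and the equation for $u$,
\[
4\sigma^2\|Fu\|_2^2\le\|\nabla(Fu)\|_2^2-\lb\|Fu\|_2^2=\|u\nabla F\|_2^2\le\sigma^2(\|Fu\|_2+1)^2.
\]
Hence $\|e^{\sigma g}u\|_2\le2$. Letting $j\to\infty$ and using Cauchy--Schwarz, we get
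\[
\|u\|_1^2\le4e^{4\sigma R}\int_{\R^m}e^{-2\sigma\dist(z,G)}\,dz.
\]
Let $\{p_i\}$ be a maximal $2r$-separated subset of $G$. The integrand is at most $e^{4\sigma r}\sum_ie^{-2\sigma|z-p_i|}$. The balls $B(p_i;r)$ are disjoint subsets of $\{d_\Om>1\}$, so there are at most $|\{d_\Om>1\}|/(r^m|B_1|)$ of them. This proves (i).

(ii) Apply (i) with $\eta=\sup_{A_n}d_{\Om_n}$, and use $\lb_k(\Om_n)\le\lb_k(B_1)\rho(\Om_n)^{-2}$. For large $n$ this gives $P(u_{k,\Om_n})\le C|\Om_n\setminus A_n|/|\Om_n|$.

(iii) Given $\tau>(b_*/\lb_k(B_1))^{1/2}$, take a bounded simply connected $\omega$ with $\rho(\omega)=\tau$ and $\lb_1(\omega)<\lb_k(B_1)$. Let $\Om_n$ be the disjoint union of $B_1$ and of a set $A_n$ made of $n$ disjoint copies of $\omega$. The ratio in \eqref{thr} is at most $\tau$. For $n\ge k$ we have $\lb_k(\Om_n)=\lb_1(\omega)$. The normalised sums of the first eigenfunctions of the copies form a delocalised sequence of $k$-th eigenfunctions.
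\end{proof}

\section{Stable localisation of the first eigenfunction and heat content}\label{s3}

In this section $(\Om_n)$ is any sequence of connected open sets of finite measure.

\begin{definition}
A \emph{perforation} of $(\Om_n)$ is a sequence of connected open sets $D_n\subset\Om_n$ with $|D_n|/|\Om_n|\to1$ and $\lb_1(D_n)/\lb_1(\Om_n)\to1$. We say that $(u_{\Om_n})$ \emph{localises stably} if $(u_{D_n})$ localises for every perforation.
\end{definition}

Let $Q_\Om(t)=\int_\Om\int_\Om p_\Om(z,z';t)\,dz\,dz'$ be the heat content. With $c_j=|\Om|^{-1/2}\int u_{j,\Om}$ and $\nu_j=\lb_j(\Om)/\lb_1(\Om)-1$ we have $\sum_j c_j^2=1$, and
\[
H_\Om(t):=\frac{e^t}{|\Om|}Q_\Om\Big(\frac t{\lb_1(\Om)}\Big)=\sum_je^{-t\nu_j}c_j^2
\]
is non-increasing in $t$. The bound $P(u_\Om)\le H_\Om(t)$ was used in \cite{BB}. It becomes exact for large $t$ once perforations are admitted.

\begin{theorem}\label{stable}
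Let $\beta=\lim_{t\to\infty}\limsup_{n\to\infty}H_{\Om_n}(t)$. Then $\beta$ is the maximum of $\limsup_nP(u_{D_n})$ over all perforations $(D_n)$. In particular, $(u_{\Om_n})$ localises stably if and only if $\beta=0$.
\end{theorem}

We need the following approximation theorem (\cite{DM,DMM}; see also \cite[Chapter 4]{BuBu}). If $U\subset\R^m$, $m\ge2$, is open and bounded, and $0\le V\in L^\infty(U)$, then there are open sets $U_j\subset U$ such that the Dirichlet resolvents $(-\Delta_{U_j})^{-1}$ converge to $(-\Delta_U+V)^{-1}$ in operator norm on $L^2(U)$. The way $V$ is chosen below is borrowed from density functional theory \cite{L2}.

\begin{lemma}\label{inverse}
Let $\Om$ be connected with finite measure, $\lb=\lb_1(\Om)$ and $0<\vps<1$. Let $0\le w\in H_0^1(\Om)$ be normalised with $\|\nabla w\|_2^2<(1+\vps^2)\lb$. There is a connected open $D\subset\Om$ with
\[
|D|\ge(1-\vps)|\Om|,\qquad\lb_1(D)\le(1+3\vps)\lb,\qquad\|u_D-w\|_2^2\le3\vps.
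\]
\end{lemma}

\begin{proof}
After an arbitrarily small change in $H^1$, the support of $w$ lies in a bounded connected open set $U\subset\Om$ with $|U|>(1-\vps)|\Om|$. For $0\le V\le\vps\lb$ let $\mathcal E(V)$ be the first Dirichlet eigenvalue of $-\Delta+V$ on $U$. The functional $\mathcal E(V)-\int Vw^2$ is an infimum of weak$^*$ continuous functionals on $L^\infty(U)$. It therefore attains its maximum at some admissible $V$. The eigenvalue $\mathcal E(V)$ is simple, with a normalised eigenfunction $v>0$.

First order perturbation theory gives $\int(\tilde V-V)(v^2-w^2)\le0$ for all admissible $\tilde V$. Take $\tilde V=\vps\lb{\bf1}_{\{v>w\}}$, and use $\int(v^2-w^2)=0$ and the minimising property of $v$. This yields
\[
\frac{\vps\lb}2\|v^2-w^2\|_1\le\int V(v^2-w^2)\le\|\nabla w\|_2^2-\|\nabla v\|_2^2\le\vps^2\lb.
\]
So $\|v-w\|_2^2\le\|v^2-w^2\|_1\le2\vps$. Also $\mathcal E(V)\le(1+\vps+\vps^2)\lb$.

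Let $U_j$ be given by the approximation theorem. For large $j$ the first eigenvalue of $U_j$ is simple, and so belongs to one component $D_j$. Moreover $\lb_1(D_j)\to\mathcal E(V)$, and $u_{D_j}\to v$ in $L^2$. Hence $\int_{U\setminus D_j}v^2\to0$, and $|U\setminus D_j|\to0$ since $v>0$. Take $D=D_j$ with $j$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Let $0\le w=\sum_j w_ju_{j,\Om}\in H_0^1(\Om)$ be normalised, and put $\delta(w)=\|\nabla w\|_2^2/\lb_1(\Om)-1=\sum_j\nu_jw_j^2$. Since $(1-e^{-r})^2\le r$ for $r\ge0$,
\[
P(w)^{1/2}=\sum_je^{-t\nu_j/2}c_jw_j+\sum_j(1-e^{-t\nu_j/2})c_jw_j\le H_\Om(t)^{1/2}+(t\delta(w)/2)^{1/2}.
\]
Take $\Om=\Om_n$ and $w=u_{D_n}$, and let first $n$ and then $t$ tend to infinity. This gives $\limsup_nP(u_{D_n})\le\beta$.

Conversely, suppose that $\beta>0$. Let $w$ be the normalised multiple of $\sum_je^{-t\nu_j}c_ju_{j,\Om}$. It is non-negative because the heat kernel is, and
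\[
P(w)=\frac{H_\Om(t)^2}{H_\Om(2t)}\ge H_\Om(2t),\qquad\delta(w)=\frac{\sum_j\nu_je^{-2t\nu_j}c_j^2}{H_\Om(2t)}<\frac1{tH_\Om(2t)}.
\]
Choose $n_1<n_2<\dots$ with $H_{\Om_{n_i}}(2i)\ge\beta i/(i+1)$. For large $i$ apply Lemma \ref{inverse} with $\Om=\Om_{n_i}$, $t=i$ and $\vps^2=2/(\beta i)$ to obtain $D_{n_i}$. Put $D_n=\Om_n$ for all other $n$. This is a perforation, and $\liminf_iP(u_{D_{n_i}})\ge\beta$ because $\|u_D-w\|_1\le(3\vps|\Om|)^{1/2}$.
\end{proof}

\section{Localisation of Dirichlet eigenfunctions for elongated open sets}\label{s4}

\begin{theorem}\label{open}
Let $\Om\subset\R^m$ be open with $0<|\Om|<\infty$.
\begin{enumerate}
\item[\textup{(i)}] If $|M|=0$ and $K_n=o(n)$, then $\max_{k\le K_n}P(u_{k,n})\to0$.
\item[\textup{(ii)}] If $\Om$ is connected, then $(u_{1,n})$ localises stably if and only if $|M|=0$.
\end{enumerate}
\end{theorem}

For $w\in H_0^1(\Om)$ let $N_w(x)=\int w(x,y)^2\,dy$. For almost every $x$ we have $w(x,\cdot)\in H_0^1(\Om(x))$, and so $\int|\nabla_yw|^2dy\ge\mu(x)N_w(x)$. If $w$ is normalised, it follows that
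\begin{equation}\label{slice}
\|\partial_xw\|_2^2+\int_\R(\mu-\mu_*)N_w\le\|\nabla w\|_2^2-\mu_*,
\end{equation}
and
\begin{equation}\label{sup}
\max N_w\le\tfrac12\|N_w'\|_1\le\|\partial_xw\|_2\le(\|\nabla w\|_2^2-\mu_*)^{1/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{open}]
(i) If $\psi\in C_c^\infty(\Om(x_0))$, then $I\times\operatorname{supp}\psi\subset\Om$ for an open interval $I\ni x_0$. Hence $\mu$ is upper semicontinuous. The test functions $g(x)\psi(y)$ with $g\in H_0^1(nI)$ show that for each $\delta>0$ there is $r>0$ such that
\begin{equation}\label{cyl}
\mu_*\le\lb_{k,n}\le\mu_*+\delta+\Big(\frac{\pi k}{rn}\Big)^2,\qquad k,n\in\N.
\end{equation}
So $\lb_{K_n,n}\to\mu_*$. Let $w\in H_0^1(\On)$ be normalised. Split $\On$ according to whether or not $\mu(x/n)\le\mu_*+\delta$. By Cauchy--Schwarz, and by \eqref{slice} for $\On$,
\begin{equation}\label{split}
P(w)^{1/2}\le\Big(\frac{|\{(x,y)\in\Om:\mu(x)\le\mu_*+\delta\}|}{|\Om|}\Big)^{1/2}+\Big(\frac{\|\nabla w\|_2^2-\mu_*}{\delta}\Big)^{1/2}.
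\end{equation}
If $|M|=0$, then the first term tends to $0$ as $\delta\downarrow0$. This proves (i).

(ii) If $|M|=0$, apply \eqref{split} to $w=u_{D_n}$, noting that $\lb_1(D_n)\to\mu_*$. Now let $|M|>0$. Almost every cross-section has finite measure, so $\mu_*>0$. If $(X,Y)$ is Brownian motion with generator $\Delta$ starting at $0$, then
\[
n^{-1}Q_{\On}(T)=\int_\Om\mathbb P\big[(x+X_s/n,\,y+Y_s)\in\Om,\ 0\le s\le T\big]\,dx\,dy.
\]
If the compact set $\{y+Y_s:0\le s\le T\}$ lies in $\Om(x)$, then the event occurs for all large $n$. By Fatou's lemma,
\[
\liminf_{n\to\infty}n^{-1}Q_{\On}(T)\ge\int_MQ_{\Om(x)}(T)\,dx.
\]
For almost every $x\in M$ the set $\Om(x)$ has a normalised first eigenfunction $\psi\ge0$. By \eqref{weyl},
\[
e^{T\mu_*}Q_{\Om(x)}(T)\ge\|\psi\|_1^2\ge\|\psi\|_\infty^{-2}\ge e^{-1}(4\pi/\mu_*)^{(m-1)/2}.
\]
Take $T=t/\mu_*\ge t/\lb_{1,n}$. As the heat content decreases in time, $\beta\ge e^{-1}(4\pi/\mu_*)^{(m-1)/2}|M|/|\Om|>0$. Theorem \ref{stable} completes the proof.
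\end{proof}

The word ``stably'' cannot be omitted from (ii).

\begin{example}\label{cantor}
Let $\Om=\{|x|<1,\ 0<y<\pi(1+V(x))^{-1/2}\}\subset\R^2$, so that $\mu=1+V$ on $(-1,1)$. On $[-1,0]$ let $V$ be the distance to a nowhere dense compact subset of $(-1,0)$ with positive measure. The lowest Neumann eigenvalue $\tau_n$ of $-d^2/dx^2+n^2V$ on $(-1,0)$ tends to infinity. Otherwise a non-zero $H^1$ function would vanish on the dense set $\{V>0\}$.

Extend $V$ to a continuous function which is positive on $[0,1)$ and satisfies $V\le n^{-2}$ on $[1-\tau_n^{-1/4},1]$ for large $n$. An inscribed rectangle gives $n^2(\lb_{1,n}-1)\le1+\pi^2\tau_n^{1/2}$. By \eqref{slice}, the mass of $u_{1,n}^2$ in $\{x<0\}$ is at most $n^2(\lb_{1,n}-1)/\tau_n\to0$. Its mass in $\{0<x<(1-\delta)n\}$ also tends to $0$ for each $\delta>0$. So $(u_{1,n})$ localises although $|M|>0$.
\end{example}

\section{The range of localisation for elongated horn-shaped regions}\label{s5}

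\begin{theorem}\label{horn}
Let $\Om\subset\R^m$ be horn-shaped with finite measure, and let $K_n\in\N$.
\begin{enumerate}
\item[\textup{(i)}] $\max_{k\le K_n}P(u_{k,n})\to0$ if and only if $|M|=0$ and $K_n=o(n)$.
\item[\textup{(ii)}] If $|M|>0$, then $(u_{k,n})_n$ is delocalised for each fixed $k$.
\item[\textup{(iii)}] If $K_n\asymp n$ and $0<\eta<1$, then there are sets $S_n\subset\{1,\dots,K_n\}$ with $\#S_n\ge(1-\eta)K_n$ such that $(u_{k_n,n})$ is delocalised for every choice of $k_n\in S_n$.
\end{enumerate}
\end{theorem}

For horn-shaped sets, $|M|=0$ just means that $\mu(x)>\mu_*$ for all $x\ne0$. The difficulty in (iii) is that each eigenfunction might concentrate on a set of its own, which a bound such as \eqref{weyl} cannot detect. We show that concentration on any thin union of cross-sections is controlled by two quadratic quantities which do not depend on that union. For $F\in L^1(\R)$ and $a\ge0$ put
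\[
[F]_a=\sup\Big\{\int_J|F|:J\subset\R,\ |J|\le a\Big\}.
\]

\begin{lemma}\label{sob}
If $w\in H^1(\R^m)$, $A\subset\R^m$ has finite measure, and $\delta>0$, then
\[
\int_Aw^2\le[N_w]_{|A|/\delta}+C_m\delta^{1/m}\|w\|_{H^1}^2.
\]
Hence a normalised sequence $w_n\in H_0^1(\Om_n)$ with bounded Dirichlet integrals is delocalised, provided that $[N_{w_n}]_{a_n}\to0$ whenever $a_n=o(|\Om_n|)$.
\end{lemma}

\begin{proof}
The set of $x$ with $|A(x)|>\delta$ has measure at most $|A|/\delta$. For the other $x$ use H\"older's inequality and the embedding $H^1(\R^{m-1})\subset L^{2m/(m-1)}(\R^{m-1})$.
\end{proof}

For smooth sets the next lemma follows from Rellich's identity \cite{R}, which was applied to narrowing branches in \cite{DNG}. We give a proof that does not involve the boundary.

\begin{lemma}\label{rellich}
Let $\Om$ be horn-shaped with finite measure, let $u$ be an eigenfunction with eigenvalue $\lb$, and let
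\[
E(x)=\int\big((\partial_xu)^2-|\nabla_yu|^2+\lb u^2\big)\,dy.
\]
Up to a null set, $E$ is non-negative, non-decreasing on $(-\infty,0)$ and non-increasing on $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $0\le\zeta\in C_c^\infty(0,\infty)$, and let $u_t(x,y)=u(x+t\zeta(x),y)$ for small $t>0$. Since $\Om$ is horn-shaped, this substitution maps $C_c^\infty(\Om)$ into itself. Hence $u_t\in H_0^1(\Om)$. Put $q(w)=\|\nabla w\|_2^2-\lb\|w\|_2^2$. By the equation for $u$,
\[
q(u_t)=q(u_t-u)\ge-\lb\|u_t-u\|_2^2\ge-Ct^2.
\]
On the other hand, a change of variables gives $q(u_t)=t\int\zeta'E+O(t^2)$. So $\int\zeta'E\ge0$, and $E$ is non-increasing on $(0,\infty)$. Being integrable, it is non-negative there. The other half-line is treated by reflection.
\end{proof}

Testing the equation with $\chi(x)u$ shows that $N=N_u$ belongs to $W^{2,1}(\R)$, with
\begin{equation}\label{Npp}
N''=2\int(|\nabla u|^2-\lb u^2)\,dy.
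\end{equation}
Let $\varphi_s(x)=(2s)^{-1}e^{-|x|/s}$, and let $*$ denote convolution in the variable $x$.

\begin{lemma}\label{key}
Under the hypotheses of Lemma \ref{rellich}, for all $a,s>0$,
\[
[N]_a\le2\|\varphi_s*u\|_2^2+s^2\big(6(\lb-\mu_*)+2a^{-2}\big)\int_\R e^{-|x|/a}N(x)\,dx.
\]
\end{lemma}

\begin{proof}
Write $\varphi=\varphi_s$ and $T(x)=\int(\partial_xu)^2dy$. By \eqref{Npp},
\begin{equation}\label{TE}
T=\tfrac12E+\tfrac14N'',\qquad E\le2(\lb-\mu_*)N+\tfrac12N''.
\end{equation}
Since $\varphi-s^2\varphi''$ is the Dirac mass at $0$, we have $u-\varphi*u=-s^2\varphi'*\partial_xu$. As $|\varphi'|=\varphi/s$, Jensen's inequality gives
\[
\int(u-\varphi*u)^2dy\le s^2\varphi*T=\tfrac12s^2\varphi*E+\tfrac14(\varphi*N-N).
\]
Using $u^2\le2(\varphi*u)^2+2(u-\varphi*u)^2$ we obtain
\[
\tfrac32N\le2\int(\varphi*u)^2dy+s^2\varphi*E+\tfrac12\varphi*N.
\]
The norm $[\,\cdot\,]_a$ is translation invariant, so convolution with $\varphi$ does not increase it. Therefore
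\[
[N]_a\le2\|\varphi*u\|_2^2+s^2[E]_a.
\]
Let $\chi(x)=e^{-|x|/a}$. By Lemma \ref{rellich}, $[E]_a\le\int_{-a}^aE\le e\int\chi E$. The assertion follows from \eqref{TE} and $\int\chi N''\le a^{-2}\int\chi N$.
\end{proof}

To sum the first term over $k$, note that $0\le\varphi_s*\varphi_s\le(4s)^{-1}$, and that
\[
\|\varphi_s*w\|_2^2=\iiint(\varphi_s*\varphi_s)(x-x')\,w(x,y)\,w(x',y)\,dx\,dx'\,dy.
\]
The heat trace is finite, so we may sum under the integral. For $0<R\le\infty$ this gives
\begin{equation}\label{low}
\sum_ke^{-t\lb_k(\Om)}\|\varphi_s*({\bf1}_{\{|x|<R\}}u_{k,\Om})\|_2^2\le\frac1{4s}\int_{\Om\cap\{|x|<R\}}dx\,dy\int_\R dx'\,p_\Om((x,y),(x',y);t).
\end{equation}

\begin{lemma}\label{sum}
If $\Om$ is horn-shaped with finite measure, $\Lambda>0$ and $a\ge\Lambda^{-1/2}$, then
\[
\sum_{\lb_k(\Om)\le\Lambda}[N_{u_{k,\Om}}]_a\le16\Big(\frac\Lambda{4\pi}\Big)^{m/2}|\Om|^{2/3}\,|\Om\cap\{|x|<a\}|^{1/3}.
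\]
\end{lemma}

\begin{proof}
Let $v=|\Om\cap\{|x|<a\}|$. For $t=1/\Lambda$ and $R=\infty$, the right-hand side of \eqref{low} is at most $(4s)^{-1}(\Lambda/4\pi)^{(m-1)/2}|\Om|$. Since $|\Om(x)|$ decreases away from $0$, and $\int_0^\infty e^{-x/a}dx=a$, we have $\int e^{-|x|/a}|\Om(x)|\,dx\le v$. Put $s=\sigma\Lambda^{-1/2}$. By Lemma \ref{key} and \eqref{weyl}, the sum is at most
\[
e\Big(\frac\Lambda{4\pi}\Big)^{m/2}\Big(\frac{\sqrt\pi\,|\Om|}\sigma+8\sigma^2v\Big).
\]
Choose $\sigma=\frac12(|\Om|/v)^{1/3}$, and note that $e(2\sqrt\pi+2)<16$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{horn}]
Write $N_{k,n}=N_{u_{k,n}}$.

(ii) Take $x_0\in M\setminus\{0\}$. Then $\On$ contains a cylinder with base $\Om(x_0)$ and length $n|x_0|$, so $\lb_{k,n}\le\mu_*+\pi^2k^2/(nx_0)^2$. By \eqref{sup}, $N_{k,n}\le\pi k/(n|x_0|)$, and Lemma \ref{sob} applies.

(iii) By \eqref{cyl}, $\Lambda=\sup_n\lb_{K_n,n}$ is finite. By Lemma \ref{sum} for $\On$, there is $C$ such that
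\[
\frac1{K_n}\sum_{k\le K_n}[N_{k,n}]_{\vps n}\le C|\Om\cap\{|x|<\vps\}|^{1/3}\quad\text{whenever }\vps n\ge\Lambda^{-1/2}.
\]
For $j\ge1$ choose $\vps=\vps_j>0$ so that the right-hand side is at most $\eta4^{-j}$. Let $S_n$ consist of those $k\le K_n$ for which $[N_{k,n}]_{\vps_jn}\le2^{-j}$ for all $j$ with $\vps_jn\ge\Lambda^{-1/2}$. By Markov's inequality, the proportion of indices excluded is at most $\sum_j\eta2^{-j}=\eta$. If $k_n\in S_n$ and $a_n=o(n)$, then $\limsup_n[N_{k_n,n}]_{a_n}\le2^{-j}$ for every $j$. Lemma \ref{sob} gives the assertion.

(i) Sufficiency is Theorem \ref{open}(i). The condition $|M|=0$ is necessary by (ii). If $K_n\ge cn$ for some $c>0$ and infinitely many $n$, then (iii), applied to $\lceil cn\rceil$, shows that the maximum does not tend to $0$.
\end{proof}

\begin{example}
Localisation can still occur for exceptional indices of order $n$. Let $\Om=\{|x|+|y|<1\}\subset\R^2$. Odd reflection turns the first eigenfunction of the upper half of $\On$ into an eigenfunction of $\On$. These functions localise by Theorem \ref{open}(i). Their eigenvalues tend to $\pi^2=4\mu_*$, so their indices are of order $n$ by \eqref{weyl} and \eqref{cyl}.
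\end{example}

Lemma \ref{sum} holds at all energies, but our use of Lemma \ref{sob} requires bounded eigenvalues. We do not know whether Theorem \ref{horn}(iii) remains true when $K_n/n\to\infty$.

\section{Participation ratios for horn-shaped regions}\label{s6}

In this section $\Om$ is horn-shaped, and both $|\Om|$ and $|\Om'|$ are finite. For $\lb>0$ let
\[
L(\lb)=\sup\{|x|:x\ne0,\ \mu(x)\le\lb+x^{-2}\}.
\]
This is a variant of the length scale of \cite{J,GJ}. It is positive, and it is finite by $|\Om(x)|\le|\Om|/|x|$ and the Faber--Krahn inequality. We call $\Om$ \emph{nested} if its cross-sections are totally ordered by inclusion and each line parallel to the $x$-axis meets it in an interval. The sets of \cite[Theorem 5]{BB} are nested.

\begin{theorem}\label{two}
\begin{enumerate}
\item[\textup{(i)}] Every normalised eigenfunction $u$ with eigenvalue $\lb$ satisfies $\|u\|_1^2\le24|\Om'|L(\lb)$.
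\item[\textup{(ii)}] Let $\Om$ be nested, and let $\lb=\lb_1(\Om)$. If $\lb-\lb_1(\Om')\le10^{-4}(\lb_2(\Om')-\lb_1(\Om'))$, then
\[
N_{u_\Om}\le192/L(\lb),\qquad\|u_\Om\|_1^2\ge c_m\lb^{-(m-1)/2}L(\lb),
\]
where $c_m>0$ depends on $m$ only.
\end{enumerate}
\end{theorem}

This covers profiles which vary arbitrarily with $n$. Let $(\Om_n)$ be nested sets with a common connected $\Om'$ and with $\lb_1(\Om_n)\to\lb_1(\Om')$. Let $L_n$ be the length $L(\lb_1(\Om_n))$ of $\Om_n$. Then $P(u_{\Om_n})\asymp L_n/|\Om_n|$. So $(u_{\Om_n})$ localises if and only if $L_n/|\Om_n|\to0$. By Lemma \ref{sob}, it is delocalised if and only if $\inf_nL_n/|\Om_n|>0$. In particular, $\kappa$-localisation with $0<\kappa<1$ in the sense of \cite{BB} does not occur in this class.

\begin{proof}
Write $L=L(\lb)$ and $N=N_u$.

(i) We use a differential inequality as in \cite{DNG}. By monotonicity, $\mu(x)\ge\lb+L^{-2}$ for $|x|>L$. By \eqref{Npp}, $N''\ge2L^{-2}N$ there. Being convex and integrable, $N$ decreases on $(L,\infty)$, so $N(2L)\le1/L$. Likewise $N(-2L)\le1/L$. The maximum principle gives $N(x)\le L^{-1}e^{-\sqrt2(|x|-2L)/L}$ for $|x|\ge2L$. With Cauchy--Schwarz on $(-2L,2L)$ we find
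\begin{equation}\label{root}
\Big(\int_\R N^{1/2}\Big)^2\le(2+2\sqrt2)^2L\le24L.
\end{equation}
Finally, $\|u\|_1\le|\Om'|^{1/2}\int N^{1/2}$.

(ii) Let $u=u_\Om$, $N_*=\max N$ and $\delta=\lb-\lb_1(\Om')$. Since $1\le N_*^{1/2}\int N^{1/2}$, \eqref{root} and \eqref{sup} give
\begin{equation}\label{Nstar}
(24L)^{-1}\le N_*\le\delta^{1/2}.
\end{equation}
The function $N''$ cannot be positive almost everywhere near a maximum point of $N$. So by \eqref{Npp} there is $x_1\ne0$ with
\[
N(x_1)\ge N_*/2,\qquad u(x_1,\cdot)\in H_0^1(\Om(x_1)),\qquad\int|\nabla_yu(x_1,y)|^2dy\le\lb N(x_1).
\]
In particular $\mu(x_1)\le\lb$. Hence we can choose $x_2$, possibly equal to $x_1$, such that $\ell=|x_2|\ge\max\{L/2,|x_1|\}$ and $\mu(x_2)\le\lb+\ell^{-2}$. Let $\omega$ be the smaller of $\Om(x_1)$ and $\Om(x_2)$, and let $\psi\ge0$ be a normalised first eigenfunction of $\omega$. Let $I$ be the interior of the convex hull of $\{0,x_1,x_2\}$. Then $\ell\le|I|\le2\ell$, and $I\times\omega\subset\Om$ because $\Om$ is nested. By \eqref{Nstar},
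\[
\lb_1(\omega)\le\lb+\ell^{-2}\le\lb_1(\Om')+2305\,\delta\le\lb_1(\Om')+\tfrac14(\lb_2(\Om')-\lb_1(\Om')).
\]
The Rayleigh quotient of $u(x_1,\cdot)$ obeys the same bound. Both $\psi$ and $u(x_1,\cdot)$ therefore make an angle of at most $\pi/6$ in $L^2(\Om')$ with the non-negative first eigenfunction of $\Om'$. It follows that the continuous function $g(x)=\int u(x,y)\psi(y)\,dy\ge0$ satisfies $g(x_1)^2\ge N(x_1)/4\ge N_*/8$.

The extension of $\psi$ by zero satisfies $-\Delta\psi\le\lb_1(\omega)\psi$ in $\mathcal D'(\R^{m-1})$. Test the equation for $u\ge0$ with $\chi(x)\psi(y)$, where $0\le\chi\in C_c^\infty(I)$. This gives $g''\le\ell^{-2}g$ in $I$. If $\xi\ne x_1$ is an endpoint of $I$, then the maximum principle shows that, between $x_1$ and $\xi$,
\[
g(x)\ge g(x_1)\frac{\sinh(|\xi-x|/\ell)}{\sinh(|\xi-x_1|/\ell)}\ge\frac{g(x_1)}2\,\frac{|\xi-x|}{|\xi-x_1|}.
\]
Consequently $1\ge\int_Ig^2\ge g(x_1)^2|I|/12\ge N_*L/192$. Also
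\[
\|\psi\|_\infty\|u\|_1\ge\int_Ig\ge\frac{g(x_1)|I|}4\ge\frac L8\Big(\frac{N_*}8\Big)^{1/2}.
\]
The lower bound follows from \eqref{Nstar}, and from \eqref{weyl} for $\omega$, since $\lb_1(\omega)\le2305\lb$.
\end{proof}

Our last result gives the exact order of the participation ratio throughout the transition described by Theorem \ref{horn}.

\begin{theorem}\label{rate}
Suppose that there are $\alpha,x_0,c_1,c_2>0$ such that $\mu(x)-\lb_1(\Om')$ is at least $c_1|x|^\alpha$ for $0<|x|\le x_0$, and at most $c_2x^\alpha$ for $0<x\le x_0$. Then, uniformly in $K,n\in\N$,
\[
\max_{k\le K}P(u_{k,n})\asymp\min\{1,K/n\}^{2/(2+\alpha)}.
\]
\end{theorem}

For $K=1$ and $\Om=\{|2x|^\alpha+|y|^\alpha<1\}$ with $\alpha\ge1$, the upper bound was obtained in \cite[Example 10]{BDDG} up to a logarithmic factor. The exponent agrees with the scaling for fixed $k$ in \cite{FS}.

\begin{proof}
Constants $c,C>0$ depend only on $\Om$ and the constants in the hypothesis. Note that $\mu_*=\lb_1(\Om')$. Put
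\[
h=(K/n)^{2/(2+\alpha)},\qquad\ell=nh,\qquad t=h^{-\alpha}=(\ell/K)^2.
\]
Let $\Gamma\ge1$ be a large constant, to be fixed below. The maximum is positive, at most $1$, and non-decreasing in $K$. It therefore suffices to treat $h\le\min\{1,x_0/\Gamma\}$. The inclusion $(0,\ell)\times\Om(h)\subset\On$ and the monotonicity of $\mu$ give
\begin{equation}\label{scales}
\lb_{K,n}-\mu_*\le C/t,\qquad\mu(x/n)-\mu_*\ge c_1\Gamma^\alpha/t\quad\text{for }|x|\ge\Gamma\ell.
\end{equation}
As $\ell^{-2}\le1/t$, the length $L(\lb_{K,n})$ of $\On$ is at most $\Gamma\ell$ if $\Gamma$ is large. The upper bound follows from Theorem \ref{two}(i).

For the lower bound we use $p_{\On}\le p_\R\,p_{\Om'}$. Since $t\ge1$, the heat trace of $\Om'$ at $t$ is at most $Ce^{-t\mu_*}$. Let $s=\sigma t^{1/2}$ with $\sigma>0$. By \eqref{scales} and \eqref{low},
\[
\sum_{k\le K}N_{k,n}\le Ct^{-1/2},\qquad\sum_{k\le K}\|\varphi_s*({\bf1}_{\{|x|<\Gamma\ell\}}u_{k,n})\|_2^2\le\frac{C\Gamma\ell}s=\frac{C\Gamma K}\sigma.
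\]
By \eqref{slice} and \eqref{scales}, $\int_{|x|\ge\Gamma\ell}N_{k,n}\le C\Gamma^{-\alpha}$ for $k\le K$. Let $\vps>0$. If $K\ge1/\vps$, then $\vps\ell\ge t^{1/2}$, and Lemma \ref{key} gives
\[
\frac1K\sum_{k\le K}[N_{k,n}]_{\vps\ell}\le C\big(\Gamma^{-\alpha}+\Gamma/\sigma+\sigma^2\vps\big),
\]
with $C$ independent of $\Gamma,\sigma,\vps$. Fix these three parameters, in that order, so that the right-hand side is at most $1/2$. If $K<1/\vps$, then $N_{1,n}\le Ct^{-1/2}\le C/(\vps\ell)$ by \eqref{sup}. In both cases there is $k\le K$ with $[N_{k,n}]_{c\ell}\le1/2$.

By Lemma \ref{sob} with a small fixed $\delta$, there is $v\asymp\ell$ such that $\int_Au_{k,n}^2\le3/4$ whenever $|A|\le v$. The set $A=\{|u_{k,n}|>v^{-1/2}\}$ has measure at most $v$, so
\[
\tfrac14\le\int_{\On\setminus A}u_{k,n}^2\le v^{-1/2}\|u_{k,n}\|_1.
\]
Hence $P(u_{k,n})\ge v/(16n|\Om|)\ge ch$.
\end{proof}

\end{document}
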